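\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ftn}{\mathbb{F}_{2^n}}
\newcommand{\Fts}{\mathbb{F}_{2^s}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Totally Skew Covers: A Short Proof for Gold Permutations and Its Application}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Meidl, Polujan, Pott, Riera and St\u anic\u a proved that a Gold permutation $x^{2^t+1}$ of $\Ftn$ maps the cosets of $\al\Fts$, where $\al\ne0$ and $s=\gcd(n,t)>1$, to a totally skew cover. Their proof relies on a parity criterion for Gold permutations and on a theorem about the roots of trinomials. We give a short, self-contained proof that needs neither. The inequality $f(c+1)\ne f(c)$, valid for every permutation $f$, produces a direct sum, and comparing components in this sum proves the theorem. The same argument applies to every permutation that is homogeneous quadratic over a subfield.
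\end{abstract}

\section{Introduction}

In this paper, we simplify the proof that Gold permutations partition $\F_2^n$ into pairwise skew affine subspaces. Throughout, $\F_2^n$ is identified with the field $\Ftn$. Subspaces, dimensions and affine maps are taken over $\F_2$ unless another field is named.

Let us fix the terminology. A \emph{$d$-flat} is an affine subspace $A$ of dimension $d$, and $\dir A=\{x+y\mid x,y\in A\}$ is its associated linear subspace. Flats $A$ and $B$ are \emph{parallel} if $\dir A=\dir B$, and \emph{skew} if $\dir A\cap\dir B=\{0\}$. A partition of $\Ftn$ into $d$-flats is a \emph{cover} with dimension $d$. It is \emph{trivial} if all its members are parallel, and \emph{totally skew} if any two distinct members are skew. As in \cite{LMPPRS}, a $d$-flat $A$ is a \emph{vanishing $d$-flat} of a function $f$ if $f(A)$ is also a $d$-flat. We write $(a,b)$ for the greatest common divisor of $a$ and $b$.

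Covers go back to Baum and Neuwirth \cite{BN75}, who obtained totally skew ones whenever $1\le d\le (n-1)/2$. For recent work on partitions into flats over arbitrary finite fields, see \cite{AS,BFIK}. Li, Meidl, Polujan, Pott, Riera and St\u anic\u a \cite{LMPPRS} introduced vanishing flats, counted them, and used them to derive totally skew covers from the Gold permutations $x^{2^t+1}$. Their paper does not label one result as its main theorem. We take this to be the construction in which it culminates, \cite[Theorem IV.9]{LMPPRS}, and we do not revisit the counting results. We know of no proof of that theorem other than the original one, and our purpose is to give a simpler proof of the full statement.

The ingredients have the following origins. The expansion \eqref{eqn-gold} below is classical and also opens the proof in \cite{LMPPRS}. The observation that the image of a derivative of a quadratic permutation is a flat missing $0$ is familiar from the theory of crooked functions \cite{BF,CN}. Comparing components in a direct sum is a standard way to show that subspaces meet trivially; Akman and Sissokho \cite[Section 2]{AS} do so for covers defined on a direct sum from the outset. Our contribution is to notice that, by linearity over $\Fts$, the observation on derivatives supplies the required direct sum.

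The paper has three further sections. Section~\ref{sec2} contains the complete proof and compares it with the original. Section~\ref{sec3}, on which that proof does not depend, applies the argument to covers of lower dimension and to other Dembowski-Ostrom permutations. Section~\ref{sec4} closes with two questions.

\section{Totally skew covers associated with Gold permutations}\label{sec2}

This section proves \cite[Theorem IV.9]{LMPPRS}. We use two textbook facts, both of which the original proof also uses: $x^e$ permutes $\Ftn$ when $(e,2^n-1)=1$, and the solutions of $x^{2^t}=x$ in $\Ftn$ form the subfield of order $2^{(n,t)}$.

\begin{theorem}\label{thm-main}
Suppose that $(2^t+1,2^n-1)=1$ and $s=(n,t)>1$. Put $f(x)=x^{2^t+1}$ and $K=\Fts$, and let $\al\in\Ftn^*$. Then each member of the trivial cover $\{c+\al K\mid c\in\Ftn\}$ is a vanishing $s$-flat of $f$, and $\{f(c+\al K)\mid c\in\Ftn\}$ is a totally skew cover of $\Ftn$ with dimension $s$.
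\end{theorem}

\begin{proof}
We may take $\al=1$, since $f(c+\al K)=f(\al)f(c/\al+K)$ and multiplication by $f(\al)$ is a linear bijection. The map $L(x)=x^{2^t}+x$ is $K$-linear with kernel $K$, and
\begin{equation}\label{eqn-gold}
f(c+z)=f(c)+zL(c)+z^2
\end{equation}
for $c\in\Ftn$ and $z\in K$. Thus the permutation $f$ is affine on each coset of $K$. The images of the cosets are therefore $s$-flats that partition $\Ftn$, with
\[
\dir f(c+K)=\{zL(c)+z^2\mid z\in K\}.
\]

Since $f(c+1)\ne f(c)$, equation \eqref{eqn-gold} gives $L(c)\ne1$ for all $c$. So the $K$-subspace $H=L(\Ftn)$ does not contain $1$, and hence the sum $H+K$ is direct. A nonzero vector $zL(c)+z^2$ therefore determines its components $zL(c)\in H$ and $z^2\in K$. These determine $z\ne0$, then $L(c)$, and then the coset $c+K$. Thus no nonzero vector lies in $\dir f(c+K)$ for two different cosets.
\end{proof}

\begin{remark}
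After expanding $f(c+\al z)$, the proof in \cite{LMPPRS} establishes skewness by the following steps.
\begin{itemize}
\item[$(1)$] The hypothesis $(2^t+1,2^n-1)=1$ is converted into the condition that $n/s$ is odd.
\item[$(2)$] A solvability criterion for $x^{2^t}+x=z$ is imported from \cite[Theorem 3]{CH}.
\item[$(3)$] The sum of conjugates in this criterion is evaluated using (1), which gives \cite[Lemma IV.6]{LMPPRS}.
\item[$(4)$] An equation between vectors from two of the subspaces is rewritten until that lemma applies.
\end{itemize}
One could replace the citation in (2) by a computation with the relative trace, but (1) and (3) would remain. The proof above has no parity argument, trace or root criterion. What is needed from (1)--(3) is $H\cap K=\{0\}$, and this comes directly from $f(c+1)\ne f(c)$. Step (4) gives way to the uniqueness of components.
\end{remark}

\begin{remark}
The proof also gives some structural information.
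\begin{itemize}
\item[$(1)$] Its first sentence shows that, for fixed $f$, the covers obtained from different $\al$ are linearly equivalent. This answers the first part of Question (5) in \cite[Section V]{LMPPRS}.
\item[$(2)$] The subspaces $\dir f(c+K)$ contain $2^{n-s}(2^s-1)$ nonzero vectors in total, all outside $H$. Since $|H|=2^{n-s}$, these subspaces together with $H$ contain every nonzero vector of $\Ftn$ exactly once.
\end{itemize}
\end{remark}

\section{Covers associated with Dembowski-Ostrom permutations over a subfield}\label{sec3}

We now apply the same argument to a larger class of permutations. Let $q=2^s$, $K=\F_q$ and $n=sm$, and consider
\begin{equation}\label{eqn-DO}
f(x)=\sum_{0\le i\le j<m}c_{ij}x^{q^i+q^j},\qquad c_{ij}\in\Ftn.
\end{equation}
These are Dembowski-Ostrom polynomials, where, unlike \cite{LMPPRS}, we allow terms with $i=j$. For $\al\in\Ftn^*$, the map
\[
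L_\al(x)=\sum_{0\le i<j<m}c_{ij}\left(\al^{q^i}x^{q^j}+\al^{q^j}x^{q^i}\right)
\]
is $K$-linear and vanishes on $\al K$.

\begin{theorem}\label{thm-DO}
Let $f$ be a permutation of $\Ftn$ of the form \eqref{eqn-DO}, let $\al\in\Ftn^*$, and let $U$ be a subspace of $K$ with dimension $d\ge1$. Then the following hold.
\begin{itemize}
\item[$(1)$] The sets $f(c+\al U)$, $c\in\Ftn$, form a cover with dimension $d$.
\item[$(2)$] The flats $f(c+\al U)$ and $f(c'+\al U)$ are parallel if $c+c'\in\ker L_\al$, and skew otherwise.
\item[$(3)$] The cover is totally skew if and only if $U=K$ and $\ker L_\al=\al K$.
\end{itemize}
\end{theorem}

\begin{proof}
For $z\in K$, expanding \eqref{eqn-DO} term by term gives
\[
f(c+\al z)=f(c)+zL_\al(c)+z^2f(\al).
\]
So the permutation $f$ is affine on each coset of $\al U$, which proves (1), and
\[
\dir f(c+\al U)=\{zL_\al(c)+z^2f(\al)\mid z\in U\}.
\]
This subspace depends on $c$ only through $L_\al(c)$. Since $f(c+\al)\ne f(c)$ for all $c$, the vector $f(\al)$ lies outside the $K$-subspace $L_\al(\Ftn)$. Hence a nonzero vector $zL_\al(c)+z^2f(\al)$ determines $z\ne0$ and then $L_\al(c)$, which proves (2). By (2), the cover is totally skew exactly when $\ker L_\al\subseteq\al U$. As $\al U\subseteq\al K\subseteq\ker L_\al$, we obtain (3).
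\end{proof}

For Gold permutations, the case $d=2$ of the next statement recovers \cite[Corollary IV.7(2)]{LMPPRS}.

\begin{corollary}
In the setting of Theorem~\ref{thm-main}, let $U$ be a subspace of $K$ with dimension $d\ge1$. The cover $\{f(c+\al U)\mid c\in\Ftn\}$ splits into $2^{n-s}$ classes of $2^{s-d}$ parallel flats, one class for each coset $c+\al K$. Flats from different classes are skew.
\end{corollary}

\begin{proof}
After reducing $t$ modulo $n$, the function $f$ has the form \eqref{eqn-DO}, and $L_\al(x)=f(\al)L(x/\al)$ has kernel $\al K$. Apply Theorem~\ref{thm-DO}(2).
\end{proof}

Question (6) in \cite[Section V]{LMPPRS} asks whether the non-monomial permutations of Blokhuis, Coulter, Henderson and O'Keefe \cite{BCHO} lead to totally skew covers. Their family $x(\Tr(x)+ax)$ does, where $\Tr$ denotes the trace from $\Ftn$ to $K$.

\begin{corollary}\label{cor-BCHO}
Let $s\ge2$, let $m\ge3$ be odd, and let $f(x)=x(\Tr(x)+ax)$ with $a\in K\setminus\{0,1\}$. If $\Tr(\al)\ne0$, then $\{f(c+\al K)\mid c\in\Ftn\}$ is a totally skew cover with dimension $s$.
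\end{corollary}

\begin{proof}
The polynomial $f$ has the form \eqref{eqn-DO}. For completeness, we verify that it is a permutation. Suppose that $f(x)=f(y)$, and put $w=x+y$. From $\Tr(f(x))=(1+a)\Tr(x)^2$ we get $\Tr(x)=\Tr(y)$, and then $w(\Tr(x)+aw)=0$. Thus $w\in K$, and $w=\Tr(w)=0$ because $m$ is odd.

Finally, $L_\al(x)=x\Tr(\al)+\al\Tr(x)$ has kernel $\al K$, so Theorem~\ref{thm-DO}(3) applies.
\end{proof}

\section{Concluding remarks}\label{sec4}

We have deduced the skewness of the Gold covers from one expansion, linearity over $\Fts$ and the injectivity of $f$. The same reasoning reduces the corresponding problem for any permutation \eqref{eqn-DO} to the computation of one kernel. We leave two questions unanswered.
\begin{itemize}
\item[$(1)$] Are the covers of Corollary~\ref{cor-BCHO} equivalent, under an affine permutation, to those of Theorem~\ref{thm-main} or to those of \cite{AS,BN75}?
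\item[$(2)$] Can a permutation \eqref{eqn-DO} with $q>2$ and $m$ even satisfy $\ker L_\al=\al K$ for some $\al\ne0$? For $q=4$, this would give totally skew covers with dimension $2$ and $4\mid n$, a case of Question (6) in \cite{LMPPRS} that Corollary~\ref{cor-BCHO} does not reach.
\end{itemize}

\end{document}
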